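# A Bit Is Worth a Few Samples in Distributed Nonparametric Estimation, for Any Number of Terminals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the coordinates of $n$ i.i.d. samples are divided among $M$ terminals, which may exchange $k$ bits with unlimited interaction. We show that, at any density bounded below, the Fisher information of the protocol is dominated by that of the marginals together with $k$ complete samples, each nominated by one terminal from its own coordinates. The domination holds in all directions at once, with a constant polynomial in $M$. We also characterize the minimax risk of every bounded linear functional on every convex class of uniformly bounded densities containing the uniform one, up to constant factors in the risk and the budget and an exponentially small term. On smooth classes, three passes of nomination are optimal up to a factor $\log k$ in the budget. For a $\beta$-Hölder density with blocks of dimensions $d_1\ge\dots\ge d_M$ summing to $D$, the pointwise risk with unlimited samples is of order $k^{-2\beta/(2\beta+D-d_1)}$ if $d_1=d_2$, and $(k/\log k)^{-2\beta/(2\beta+D-d_1)}$ otherwise. The integrated risk is of order $(k/\log k)^{-2\beta/(2\beta+D)}$. The main tool is a tensorization theorem for Fisher information that holds for any number of terminals.

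## I. Introduction

In Yao's model of communication complexity [1], terminals with separate inputs exchange messages to compute a function of all the inputs. A statistical version gives each terminal a block of coordinates of the same i.i.d. samples and asks for a feature of their joint law. The basic example is the correlation of two bits. It is closely tied to the Gap-Hamming problem [2], and its minimax risk was found by Hadar, Liu, Polyanskiy and Shayevitz [3]. Liu [4] then treated a nonparametric example, in which two terminals hold $d$ coordinates each and estimate a $\beta$-Hölder density at a point. The risk is of order $(k/\log k)^{-2\beta/(2\beta+d)}$ with one message and $k^{-2\beta/(2\beta+d)}$ with interaction.

Two features of this answer call for an explanation: the exponent involves $d$ although the density has $2d$ variables, and interaction gains only a logarithm. The lower bounds in [3], [4] evaluate a data processing constant for a particular pair of variables. They do not say what happens for another functional, another class, or a third terminal.

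We answer these questions by comparing every protocol with a simple experiment. Each terminal looks at its part of each sample and decides whether to *nominate* it. Nominated samples are then disclosed in full. Our results are as follows.

- In Fisher information, $k$ bits are worth at most a constant times $k$ nominated samples, whatever the alphabets, the sample size and the number of rounds (Theorem 1).
- The risk of a linear functional on a convex class is a modulus of continuity defined by protocols for a single sample (Theorem 2).
- On smooth classes, nomination gives an explicit modulus that is correct up to a logarithm. Unlimited interaction therefore saves at most a logarithmic factor over three passes, for all these functionals (Theorem 3).
- The pointwise and integrated rates for Hölder densities are determined, logarithms included, for all block dimensions and all sample sizes (Theorem 4).

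Nomination explains the exponent in [4]. A terminal can select samples by their position in its own block, so the dimension of one block drops out of the rate. Theorem 1 implies that no protocol removes a second block. This cannot be seen by dividing the terminals into two groups. With $M$ blocks of dimension $d$, such a reduction gives effective dimension at most $\lfloor M/2\rfloor d$, whereas the true value is $(M-1)d$.

For the upper bounds, we combine the affine estimators of Donoho and Liu [5] with exact channel simulation [6], [7]. Pointwise estimation also uses the successive discarding of samples from [4], which is related to the disjointness protocol of Håstad and Wigderson [8].

For the lower bounds, the main difficulty is tensorization. The two-terminal argument [3], [9] runs the chain rule through the samples in opposite orders for the two terminals, and three terminals cannot have pairwise opposite orders. Instead, we let each terminal disclose an independent random fraction of its data. Its undisclosed additive statistics can then be predicted from the disclosed ones, which controls the correlations that the transcript creates between samples.

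The comparison with nomination concerns Fisher information. We do not claim that nominated samples can simulate the transcript, and we do not characterize composite testing or nonlinear functionals.

**Related work.** Global density estimation with two terminals was studied in [10]. Direct sum theorems for sums of independent instances were recently proved for two terminals [11], [12]. Covariance estimation from vertically split data is studied in [13], and multiparty disjointness under product distributions in [14]. Fisher information bounds are known for horizontally split data, where terminals hold different samples [15].

Several of our tools come from earlier work. Disclosing random coordinates is the pinning method [16], [17], and bounding a posterior variance by that of an unbiased estimator is used similarly in [18]. Girish, Sinha, Tal and Wu [19] analyze two-party protocols through martingales of conditional means, with extra disclosures to control posterior covariances. Inequality (7) below is a weaker, elementary form of an inequality of Jayram [20], applied to estimation in [21]. Changing the base distribution by common randomness appears in [3], [4].

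**Organization of the paper.** Section II collects background, and Section III states the results. Section IV gives the information bounds and proves Theorem 1. Sections V and VI prove the upper bounds, and Section VII the lower bounds. Two technical proofs are in the appendices.

## II. Preliminaries

### A. Notation

Fix $M\ge2$ standard Borel probability spaces $(\mathcal X_i,\mu_i)$ with product measure $\mu$. Densities are taken with respect to $\mu$, and we call the density $1$ uniform. A sample is $X=(X_1,\dots,X_M)$, and the subscript $-i$ refers to all blocks except the $i$th. We write $\mathbb E_p$ for expectation under the density $p$. Expectations without a subscript and mutual informations are computed under $\mu$. Information is measured in nats.

Let $L_0^2$ be the space of mean-zero functions in $L^2(\mu)$, with norm $\|\cdot\|$. For $h\in L^2_0$, put $h_i(X_i):=\mathbb E[h(X)\mid X_i]$. The functions $h_1,\dots,h_M$ are orthogonal.

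### B. Nonparametric Estimation

In density estimation, $\mu_i$ is Lebesgue measure on $[0,1]^{d_i}$ and $D:=\sum_i d_i$. Let $\mathcal H(\beta,L)$ be the class of densities whose derivatives of order $\lceil\beta\rceil-1$ are Hölder with exponent $\beta-\lceil\beta\rceil+1$ and constant $L$. We use the following standard facts [22], whose constants depend only on $\beta,L,D$.

The members of $\mathcal H(\beta,L)$ are uniformly bounded and uniformly Hölder with exponent $\min\{\beta,1\}$. There is a bounded product kernel supported on $[-\frac12,\frac12]^D$ whose bias at the center of the cube is $O(b^\beta)$ at bandwidth $b\le1$. Without communication constraints, the integrated square risk from $n$ samples is $O(n^{-2\beta/(2\beta+D)})$.

### C. Fisher Information

Let $Y$ be a randomized function of i.i.d. samples $X(1),\dots,X(n)$ whose density $p$ is bounded below. Its Fisher information in the direction $h\in L_0^2$ is

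$$
J_p(h):=\mathbb E_p\Big[\Big(\mathbb E_p\Big[\sum_{l=1}^n\frac{h(X(l))}{p(X(l))}\,\Big|\,Y\Big]\Big)^2\Big]\le n\int\frac{h^2}{p}\,d\mu. \tag{1}
$$

Consider densities $p_\theta=p+\theta h$ bounded above and below. By the Cauchy–Schwarz inequality, every event $E$ determined by $Y$ satisfies

$$
|\partial_\theta \mathbb P_{p_\theta}(E)|\le\tfrac12\sqrt{J_{p_\theta}(h)}. \tag{2}
$$

If $\theta$ has prior density $a^{-1}\cos^2(\pi\theta/2a)$ on $[-a,a]$, the van Trees inequality [22] states that the Bayes square risk for $\theta$ is at least

$$
\big(\mathbb E_\theta J_{p_\theta}(h)+\pi^2/a^2\big)^{-1}. \tag{3}
$$

### D. Channel Simulation and the Minimax Theorem

**Lemma 1** ([6], [7]). *Suppose that all terminals know a distribution $P'$ and one terminal knows $P$. Using common randomness, that terminal can broadcast a prefix codeword of expected length at most $3\,\mathrm{KL}(P\|P')+5$ bits, from which all terminals compute the same sample of $P$.*

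Indeed, the index in the Poisson functional representation of [7] has expected binary logarithm at most $\mathrm{KL}(P\|P')\log_2e+2$, and it can be sent with the Elias gamma code.

**Lemma 2** ([23]). *Let $\mathcal A$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal B$ be convex. If a real function $\phi(a,b)$ is convex and lower semicontinuous in $a$ and affine in $b$, then $\min_a\sup_b\phi=\sup_b\min_a\phi$.*

## III. Problem Setup and Main Results

The model is as follows.

- The samples $X(1),\dots,X(n)$ are i.i.d. with an unknown density $p$. Terminal $i$ observes $\mathbf X_i=(X_i(l))_{l\le n}$.
- The terminals share randomness $\Pi_0$. They may also use private randomness, which we include in $\Pi_0$ when proving lower bounds.
- In each *pass*, terminals $1,\dots,M$ in turn broadcast a nonempty word of a prefix code. The code may depend on the public history, and the word also on the speaker's data. After each pass, the public history determines whether to stop.
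- The transcript $\Pi$ consists of $\Pi_0$ and the messages. The total length of the messages is $|\Pi|$.
- A designated terminal $j$ computes the estimate from $Y=(\Pi,\mathbf X_j)$.

All results hold for every choice of $j$, and $J_p$ always refers to this $Y$. We take $n$ and $k$ to be positive integers. A blackboard protocol with an adaptive speaking order fits the model at a cost of a factor $M$ in length.

**Definition 1.** A *nomination rule* is a function $w(x)=\sum_iw_i(x_i)$ with $w_i:\mathcal X_i\to[0,1]$. Let $\mathcal W(\epsilon)$ be the set of rules with $\int w\,d\mu\le\epsilon$, and put

$$
N_w(h):=\sum_{i=1}^M\|h_i\|^2+\int h^2w\,d\mu .
$$

Here $w_i(x_i)$ is the probability that terminal $i$ nominates a sample. At the uniform density, the first term is the Fisher information in the separate marginals. The second is the contribution of the nominated samples, counted once per nomination.

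**Theorem 1.** *Let $p\ge\eta>0$, and consider any protocol with $\mathbb E_p|\Pi|\le k$. There is a rule $w\in\mathcal W(k/n)$ such that*

$$
J_p(h)\le 576\,M^4\eta^{-2}\,nN_w(h)\qquad\text{for all }h\in L_0^2 .
$$

*In particular, if $h_1=\dots=h_M=0$, then for every $n$,*

$$
J_p(h)\le576\,M^4\eta^{-2}\,k\,\max_i\big\|\mathbb E[h^2\mid X_i]\big\|_\infty . \tag{4}
$$

**Remark 1.** The factor $\eta^{-2}$ has the right order. Let two uniform bits differ with a small probability $\theta$, so that $\eta=2\theta$ and $|\partial_\theta p|=2$. Sending the parity of $\lceil1/\theta\rceil$ samples costs one bit and gives Fisher information of order $\theta^{-2}$.

**Linear Functional Problem.** Let $\mathcal P$ be a convex class of densities such that $1\in\mathcal P$ and $p\le B$ for all $p\in\mathcal P$. Let $T:\mathcal P\to\mathbb R$ be bounded and affine, normalized so that $T(1)=0$ and $|T|\le1$. Define

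$$
R_r(n,k):=\inf\,\sup_{p\in\mathcal P}\mathbb E_p\big[(\hat T-T(p))^2\big].
$$

The infimum is over estimators and protocols with at most $r$ passes and $\sup_{p\in\mathcal P}\mathbb E_p|\Pi|\le k$. We allow $r=\infty$.

**Definition 2.** A *one-sample protocol* is a sequence $U=(U_0,U_1,\dots)$ generated from a single sample $X$ as follows. The variable $U_0$ is independent of $X$. For $t\ge1$, the discrete message $U_t$ is drawn from a distribution depending only on $U^{t-1}=(U_0,\dots,U_{t-1})$ and $X_i$, where $i\equiv t\pmod M$. The protocol stops at an almost surely finite time determined by the history, and later messages are blank. Let $\mathcal U_r(\epsilon)$ be the set of such protocols with at most $r$ passes and $I(X;U)\le\epsilon$. Put

$$
Q_U(h):=\sum_{i=1}^M\mathbb E\big[(\mathbb E[h(X)\mid U,X_i])^2\big].
$$

The two definitions give two moduli of continuity, with suprema over $p,q\in\mathcal P$:

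$$
\begin{aligned}
\omega_r(n,k)&:=\sup\{T(p)-T(q):\ nQ_U(p-q)\le1\text{ for all }U\in\mathcal U_r(k/n)\},\\
\omega_*(n,k)&:=\sup\{T(p)-T(q):\ nN_w(p-q)\le1\text{ for all }w\in\mathcal W(k/n)\}.
\end{aligned}
$$

In the next two theorems, $c$ and $C$ are positive constants depending only on $M$ and $B$.

**Theorem 2.** *For $1\le r\le\infty$ and $s=\min\{r,10k\}$,*

$$
R_r(n,k)\ge c\,\omega_s(n,k)^2,\qquad R_{s+1}(n,Ck)\le C\big(\omega_s(n,k)^2+4^{-k}\big).
$$

The modulus $\omega_*$ involves no protocols. To compare it with the risk, we need to describe a nominated sample in few bits. We call a positive integer $\ell$ a *description length at budget $k$* if each $\mathcal X_i$ has a partition into cells of mass at least $2^{-\ell}$ such that $|p-\bar p|\le k^{-1/2}$ for all $p\in\mathcal P$. The bar denotes averaging over product cells. For subclasses of $\mathcal H(\beta,L)$ and $k\ge2$, one can take $\ell=O(\log k)$.

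**Theorem 3.** *We always have $R_\infty(n,k)\ge c\,\omega_*(n,k)^2$. If $\ell$ is a description length at budget $k$, then*

$$
R_3(n,Ck\ell)\le C\big(\omega_*(n,k)^2+4^{-k}\big).
$$

Thus, on a smooth class, three passes with $O(k\log k)$ bits achieve risk $O(R_\infty(n,k)+4^{-k})$ for every linear functional.

**Density Estimation Problem.** Take $\mathcal P=\mathcal H(\beta,L)$ and $d_1\ge\dots\ge d_M$, with no restriction on the number of passes. Let $R^{\rm pt}(n,k)$ be the minimax square risk for the value of $p$ at the center $x^0$ of the cube. Let $R^{\rm int}(n,k)$ be the minimax risk for the loss $\|\hat p-p\|^2$.

**Theorem 4.** *Put $\lambda_k=1$ if $d_1=d_2$, and $\lambda_k=\ln k$ if $d_1>d_2$. Whenever $n$ and $k$ exceed a constant,*

$$
\begin{aligned}
R^{\rm pt}(n,k)&=\Theta\Big(n^{-\frac{2\beta}{2\beta+D}}+(k/\lambda_k)^{-\frac{2\beta}{2\beta+D-d_1}}\Big),\\
R^{\rm int}(n,k)&=\Theta\Big(n^{-\frac{2\beta}{2\beta+D}}+(k/\ln k)^{-\frac{2\beta}{2\beta+D}}\Big).
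\end{aligned}
$$

*All constants depend only on $\beta,L,D$.*

For $M=2$, $d_1=d_2$ and $n\to\infty$, the first line recovers the interactive rate of [4]. In general, interaction removes the logarithm from the pointwise rate exactly when the two largest blocks have equal dimension. It never removes it from the integrated rate.

## IV. Bounds on Information Exchanges

### A. Tensorization

The following theorem underlies all our lower bounds. It is proved in Appendix A.

**Theorem 5.** *Let $p\ge\eta>0$, and consider a protocol with at most $r\le\infty$ passes and $\mathbb E_p|\Pi|\le k$. There is $U\in\mathcal U_r(3k/n)$ such that*

$$
J_p(h)\le16M^2\eta^{-2}\,nQ_U(h)\qquad\text{for all }h\in L_0^2 .
$$

### B. One-Sample Protocols and Nomination

The likelihood of a one-sample transcript is a product of factors, one for each terminal. Hence, under $\mu$, the posterior density of $X$ given $U^t$ is $\prod_if_{i,t}(x_i)$. Each $f_{i,t}$ is a density, $f_{i,0}=1$, and only the speaker's factor changes at each step. Write $f_i$ for the final value, $F_S=\prod_{i\in S}f_i$ for a set $S$ of terminals, and $F=\prod_if_i$.

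In expressions such as $\mathbb Ef_i(x_i)$, the argument is fixed and the expectation is over $U$. By the tower property, for almost every $x$ and every $S$,

$$
\mathbb E[F_S(x)\mid U^t]=\prod_{i\in S}f_{i,t}(x_i),\qquad \mathbb EF_S(x)=1. \tag{5}
$$

Put $\psi(u):=u\ln u-u+1$, which satisfies $\psi(u)\ge(\sqrt u-1)^2$. Define $v_i(x_i):=\mathbb E(\sqrt{f_i(x_i)}-1)^2\in[0,2]$ and $v:=\sum_iv_i$. Then

$$
\int v\,d\mu\le\sum_i\mathbb E\int\psi(f_i)\,d\mu_i=I(X;U). \tag{6}
$$

**Theorem 6.** *For every one-sample protocol $U$, the rule $w=v/3$ belongs to $\mathcal W(I(X;U)/3)$ and satisfies $Q_U\le36M^2N_w$ on $L_0^2$.*

*Proof.* Given at most $M$ numbers $y_i\ge-1$, let $y_+$ and $y_-$ be the sums of their positive and negative parts. Since $y_+y_-\le\frac14(\sum_i|y_i|)^2$,

$$
\prod_i(1+y_i)\ge(1+y_+)(1-y_-)\ge1+\sum_iy_i-\frac M4\sum_iy_i^2 .
$$

Take $y_i=\sqrt{f_i(x_i)}-1$. By (5), $\mathbb Ey_i=-v_i/2$ and $\mathbb Ey_i^2=v_i$. Therefore

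$$
\mathbb E(\sqrt{F_S}-1)^2=2-2\,\mathbb E\sqrt{F_S}\le\Big(1+\frac M2\Big)\sum_{i\in S}v_i , \tag{7}
$$

and consequently

$$
\mathbb E(\sqrt F-\sqrt{f_i})^2\le(M+2)v+2v_i\le3Mv. \tag{8}
$$

Let $A=\prod_iA_i$ be a product set outside which $h$ vanishes; it may be the whole space. Factor $F_{-i}-1=(\sqrt{F_{-i}}-1)(\sqrt{F_{-i}}+1)$. The Cauchy–Schwarz inequality gives

$$
\begin{aligned}
\mathbb E\big[(\mathbb E[h\mid U,X_i]-h_i)^2\,\big|\,U\big]
&=\int f_i\Big(\int h\,(F_{-i}-1)\,d\mu_{-i}\Big)^2d\mu_i\\
&\le\rho_i\int h^2(\sqrt F-\sqrt{f_i})^2\,d\mu ,
\end{aligned}\tag{9}
$$

where $\rho_i:=\int_{A_{-i}}(\sqrt{F_{-i}}+1)^2d\mu_{-i}\le4$. The variable $\mathbb E[h\mid U,X_i]-h_i$ is orthogonal to $h_i$. Taking expectations, using (8) and summing over $i$, we obtain

$$
Q_U(h)\le\sum_i\|h_i\|^2+12M^2\int h^2v\,d\mu\le36M^2N_w(h).
$$

The bound on $\int w\,d\mu$ is (6). ∎

*Proof of Theorem 1.* Apply Theorem 6 to the protocol $U$ of Theorem 5. For (4), use $\int h^2w_i\,d\mu\le\|\mathbb E[h^2\mid X_i]\|_\infty\int w_i\,d\mu_i$. ∎

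### C. Logarithmic Refinements

The logarithms in Theorem 4 come from two sharper bounds, proved in Appendix B.

**Theorem 7.** *Let $U$ be a one-sample protocol and let $K\ge e^2$.*

*(a) Let $A=\prod_iA_i$, $\alpha_i=\mu_i(A_i)>0$ and $\alpha=\mu(A)$. Suppose that $K^2\alpha_1\le\alpha_i$ for all $i\ge2$. If $|h|\le1_A$ and $h_1=\dots=h_M=0$, then*

$$
Q_U(h)\le C_M\,\frac{\alpha}{\alpha_1\ln K}\,I(X;U),
$$

*where $C_M$ depends only on $M$.*

*(b) Partition each $\mathcal X_i$ into finitely many cells $A_{i,z_i}$ of mass at most $K^{-2}$. Let $\varphi_{i,z_i}$ have mean zero and satisfy $|\varphi_{i,z_i}|\le1_{A_{i,z_i}}$. Put $h^z(x)=\prod_i\varphi_{i,z_i}(x_i)$. Then*

$$
\sum_zQ_U(h^z)\le\frac4{\ln K}\,I(X;U).
$$

## V. Achievability Bounds for Linear Functionals

### A. Communication Cost

**Lemma 3.** *Let $U\in\mathcal U_s(\epsilon)$ with $s<\infty$. In $s$ passes, the terminals can run $U$ independently on all $n$ samples, at expected cost at most $3Bn\epsilon+5Ms$ bits under every density $p\le B$.*

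*Proof.* Draw the copies of $U_0$ from the common randomness. At step $t$, the speaker $i$ applies Lemma 1. The distribution $P$ is the product over the samples of the laws of $U_t$ given $(U^{t-1},X_i)$. The distribution $P'$ is the product of the laws of $U_t$ given $U^{t-1}$, computed under $\mu$.

The divergence is a sum of $n$ nonnegative terms. Each has mean $I(X;U_t\mid U^{t-1})$ under $\mu$, and hence at most $B$ times this mean under $p$. Sum over the $Ms$ steps. ∎

### B. Upper Bound in Theorem 2

The set $\mathcal D=\mathcal P-\mathcal P$ is convex, symmetric and bounded in $L_0^2$. The formula $T(p-q):=T(p)-T(q)$ defines an odd affine function on it. Put

$$
\tau:=\omega_s(n,k)+2^{-k},\qquad\mathcal K:=\{h\in\mathcal D:T(h)\ge\tau\}.
$$

**Choice of protocol.** Every $h\in\mathcal K$ satisfies $\sup_UnQ_U(h)\ge1$, where $U$ ranges over $\mathcal U_s(k/n)$. Each $\sqrt{Q_U}$ is a seminorm bounded by $\sqrt M\|\cdot\|$, so the inequality extends to the closure of $\mathcal K$, which is weakly compact. The forms $Q_U$ make up a convex set, because protocols can be mixed using $U_0$.

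Lemma 2 therefore gives a single $U\in\mathcal U_s(k/n)$ with $nQ_U\ge1/4$ on $\mathcal K$. If $\mathcal K$ is empty, take any $U$. When $T(h)>\tau$, we have $\tau h/T(h)\in\mathcal K$. It follows that

$$
T(h)\le\tau+2\tau\sqrt{nQ_U(h)}\qquad\text{for all }h\in\mathcal D. \tag{10}
$$

**Choice of estimator.** The last term of (10) is the maximum of $\mathbb E[a(U,X)h(X)]$ over functions

$$
a(U,X)=\sum_ia_i(U,X_i)\qquad\text{with}\qquad\sum_i\mathbb Ea_i^2\le4\tau^2n .
$$

These tuples $(a_i)$ form a weakly compact ball. By Lemma 2 and the symmetry of $\mathcal D$, one such tuple satisfies $|T(h)-\mathbb E[ah]|\le\tau$ for all $h\in\mathcal D$.

Run $U$ on every sample. By Lemma 3 and $s\le10k$, this costs $O(k)$ bits. Terminal $i$ can now compute $Z_i=\frac1n\sum_la_i(U(l),X_i(l))$. The statistic $\sum_iZ_i-\mathbb Ea$ has mean $\mathbb E[a\,(p-1)]$ under $p$, so its bias for $T(p)$ is at most $\tau$. Its variance is at most $B\,\mathbb Ea^2/n\le4BM\tau^2$.

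**Last pass.** Each terminal rounds $Z_i$ to a multiple of $2^{-k}$ and broadcasts the result modulo $4$, using $k+2$ bits. Let $T'$ be the statistic formed from the rounded values. Output the point $\hat T\in[-2,2)$ congruent to $T'$ modulo $4$.

If $|T'-T(p)|<1$, then $\hat T=T'$. In all cases $|\hat T-T(p)|\le3$. Hence $|\hat T-T(p)|\le3|T'-T(p)|$, and the risk is $O(\tau^2+4^{-k})$. ∎

### C. Upper Bound in Theorem 3

By Theorem 2 with $r=2$, it suffices to show that

$$
\omega_2(n,2M\ell k)\le4\,\omega_*(n,k). \tag{11}
$$

Let $h=p-q$ satisfy the constraint defining the left side, and let $w\in\mathcal W(k/n)$. Define a one-sample protocol $U$ as follows. In the first pass, terminal $i$ nominates the sample with probability $\bar w_i(X_i)$. If anyone has nominated it, every terminal announces its cell in the second pass.

Let $\epsilon\le k/n$ be the probability of a nomination. The posterior density is at most $2^{M\ell}$ after a nomination, and at most $1/(1-\epsilon)$ otherwise. Hence

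$$
I(X;U)\le\epsilon M\ell\ln2+(1-\epsilon)\ln\frac1{1-\epsilon}\le\frac{2M\ell k}n ,
$$

so $nQ_U(h)\le1$. After a nomination, $\mathbb E[h\mid U]=\bar h(X)$. Jensen's inequality thus gives

$$
Q_U(h)\ge\sum_i\|h_i\|^2,\qquad Q_U(h)\ge M\int\bar h^2\max_i\bar w_i\,d\mu\ge\int\bar h^2w\,d\mu .
$$

Since $|h-\bar h|\le2k^{-1/2}$, we have $h^2\le2\bar h^2+8/k$. Therefore $nN_w(h)\le1+2+8<16$. This holds for every $w\in\mathcal W(k/n)$, so $h/4\in\mathcal D$ satisfies the constraint defining $\omega_*(n,k)$. This proves (11). ∎

## VI. Density Estimation Upper Bounds

### A. Pointwise Risk

For a large constant $C_1$, choose

$$
b=\max\Big\{n^{-\frac1{2\beta+D}},\;C_1(k/\lambda_k)^{-\frac1{2\beta+D-d_1}}\Big\},
$$

and use only the first $n'=\lfloor b^{-2\beta-D}\rfloor\le n$ samples. For large $n$ and $k$ we have $b\le1/2$. Let $A_i$ be the cube of side $b$ centered at $x_i^0$, and put $\alpha_1=b^{d_1}$.

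Suppose first that the terminals have agreed on a set $\mathcal C$ of indices that includes every sample lying in $\prod_iA_i$. For each $l\in\mathcal C$, terminal $i$ evaluates its factor $\kappa_i((X_i(l)-x_i^0)/b)$ of the product kernel. It rounds this value independently and without bias to $\{0,\pm\|\kappa_i\|_\infty\}$, keeping zeros equal to zero, and broadcasts the result. This costs $O(|\mathcal C|+1)$ bits.

The kernel estimator computed from the rounded factors has bias $O(b^\beta)$ and variance $O(1/(n'b^D))$. Its risk is therefore $O(b^{2\beta})$. It remains to construct $\mathcal C$.

**Case $d_1>d_2$.** Terminal 1 announces whether $X_1\in A_1$. This one-sample protocol has information $O(\alpha_1\ln(1/b))$, and it retains a sample with probability $O(\alpha_1)$.

**Case $d_1=d_2$.** We use the discarding scheme of [4] with $s=\lceil\log_2(1/\alpha_1)\rceil$ passes. As long as the sample has not been discarded, terminal $i\in\{1,2\}$ keeps it if $X_i\in A_i$, and otherwise discards it with probability $1/2$. Comparing each message with a fair coin bounds its information in pass $t$ by

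$$
\ln2\cdot\mathbb P(X_i\in A_i,\ \text{not yet discarded})\le\alpha_1(\alpha_1+2^{1-t}).
$$

The total information is $O(\alpha_1)$. A sample survives with probability $O((\alpha_1+2^{-s})^2)=O(\alpha_1)$.

In both cases, Lemma 3 bounds the total cost by $O(\lambda_k\,b^{-(2\beta+D-d_1)})$. This is at most $k$ when $C_1$ is large. ∎

### B. Integrated Risk

Take $n'=\min\{n,\lfloor c_1k/\ln k\rfloor\}$ for a small constant $c_1$. The terminals broadcast every coordinate of the first $n'$ samples to $\lceil2\log_2k/\min\{\beta,1\}\rceil$ binary digits. This fits the budget.

The designated terminal redraws each sample uniformly in its cell. The new samples have a density within $O(k^{-2})$ of $p$, so their joint law is within total variation $O(1/k)$ of that of the true samples. A centralized minimax estimator, truncated to the range of the class, then has risk $O((n')^{-2\beta/(2\beta+D)}+1/k)$. ∎

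## VII. Lower Bounds

### A. Linear Functionals

Let $h=q-p$ satisfy the constraint defining $\omega_s(n,k)$. Running a protocol of $\mathcal U_s(3k/n)$ with probability $1/3$ gives a protocol of $\mathcal U_s(k/n)$. Hence $nQ_U(h)\le3$ for all $U\in\mathcal U_s(3k/n)$.

The densities $p_\theta=(1+p+\theta h)/2$, $0\le\theta\le1$, belong to $\mathcal P$ and are at least $1/2$. Take any protocol admissible for $R_r(n,k)$ and stop it after $s$ passes. By Markov's inequality, this changes the transcript with probability at most $1/10$ under each $p_\theta$. By Theorem 5, the stopped protocol has $J_{p_\theta}(h/2)\le48M^2$ for every $\theta$.

Put $\theta_0=1/(14M)$. By (2), the laws of the stopped observation at $0$ and $\theta_0$ are within total variation $1/4$. Those of the original observation are therefore within $1/2$.

The two values of $T$ differ by $\Delta=|T(h)|/(28M)$. The squared distances from any estimate to these two values sum to at least $\Delta^2/2$, so one of the two risks is at least $\Delta^2/8$. Taking the supremum over $h$ completes the proof of Theorem 2.

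If $h$ satisfies the constraint defining $\omega_*(n,k)$, then by Theorem 6, $h/(6M)$ satisfies the one defining $\omega_s(n,k)$. Thus $\omega_s\ge\omega_*/(6M)$, which completes the proof of Theorem 3. ∎

### B. Pointwise Density Estimation

Choose smooth mean-zero functions $\varphi_i$, compactly supported in $(-\frac12,\frac12)^{d_i}$, with $|\varphi_i|\le1=\varphi_i(0)$. For $b\le1$, put

$$
h(x)=\prod_i\varphi_i\big((x_i-x_i^0)/b\big).
$$

All the $h_i$ vanish. For a small constant $c_0$ and $|\theta|\le c_0b^\beta$, the density $p_\theta=1+\theta h$ belongs to $\mathcal H(\beta,L)$ and is at least $1/2$. Also $p_\theta(x^0)=1+\theta$. By (3), the risk is $\Omega(b^{2\beta})$ as soon as $\sup_\theta J_{p_\theta}(h)=O(b^{-2\beta})$.

By (1), $J_{p_\theta}(h)=O(nb^D)$, so we may take $b=n^{-1/(2\beta+D)}$.

By (4), $J_{p_\theta}(h)=O(kb^{D-d_1})$. If $d_1>d_2$ and $b\le e^{-4}$, then Theorems 5 and 7(a) with $K=b^{-1/2}$ improve this to $O(kb^{D-d_1}/\ln(1/b))$. So we may also take $b=(k/\lambda_k)^{-1/(2\beta+D-d_1)}$. The two choices give the two terms of the lower bound. ∎

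### C. Integrated Density Estimation

Divide the cube into $m^D$ cells of side $b=1/m$, and let $h^z$ be the function above centered in cell $z$. For a small $c_0$, the densities

$$
p_\theta=1+\sum_z\theta_zh^z,\qquad|\theta_z|\le c_0m^{-\beta},
$$

belong to $\mathcal H(\beta,L)$ and are at least $1/2$. The protocol $U$ in Theorem 5 does not depend on the direction. Hence (1) and Theorem 7(b) with $K=\sqrt m$ give, for $m\ge e^4$,

$$
\Sigma:=\sup_\theta\sum_zJ_{p_\theta}(h^z)=O(\min\{n,k/\ln m\}).
$$

Give the $\theta_z$ independent priors as in (3). Apply (3) to each coordinate with the others fixed, and then use Jensen's inequality. Since the $h^z$ are orthogonal with squared norms of order $m^{-D}$, the integrated risk is

$$
\Omega\big((m^{-D}\Sigma+m^{2\beta})^{-1}\big).
$$

Taking $m=\lceil n^{1/(2\beta+D)}\rceil$ and $m=\lceil(k/\ln k)^{1/(2\beta+D)}\rceil$ in turn completes the proof of Theorem 4. ∎

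## Appendix A: Proof of Theorem 5

**Step 1: Reduction to $p=1$.** If $\eta=1$ there is nothing to do, so suppose $\eta<1$. Start from i.i.d. samples $X'(l)\sim\mu$. Using common randomness, replace each one independently, with probability $1-\eta$, by a public draw from the density $(p-\eta)/(1-\eta)$. The resulting samples $X(l)$ are i.i.d. with density $p$.

Running the given protocol on them defines a protocol $\Pi'$ for the $X'(l)$ with the same passes and expected length. The observation $(\Pi,\mathbf X_j)$ is a function of $(\Pi',\mathbf X'_j)$. Since $h$ has mean zero,

$$
\mathbb E\big[h(X'(l))\mid X(1),\dots,X(n),\Pi_0\big]=\eta\,\frac{h(X(l))}{p(X(l))}.
$$

By Jensen's inequality, $\eta^2J_p(h)$ is at most the Fisher information of $\Pi'$ at the uniform density. We may therefore assume $p=1$ and $\eta=1$.

**Step 2: Pinning and the definition of $U$.** Let $\xi_{il}$, for $i\le M$ and $l\le n$, be Bernoulli$(1/M)$ variables independent of each other and of everything else. Let $G_i$ consist of $\xi_i=(\xi_{il})_l$ and the values $X_i(l)$ for which $\xi_{il}=1$. Put

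$$
G=(G_1,\dots,G_M),\qquad\zeta_l=\prod_i(1-\xi_{il}),\qquad\gamma=\mathbb E\zeta_l=(1-1/M)^M\ge\tfrac14 .
$$

Let $\Pi^t$ consist of $\Pi_0$ and the first $t$ messages, with blank messages after the protocol stops. Let $\mathcal F_t=\sigma(\Pi^t,G)$.

For fixed $\Pi_0$, the inputs that produce a given $\Pi^t$ form a product set. Also, $G_i$ is a function of $(\mathbf X_i,\xi_i)$. This gives the following property.

> **(P)** Given $\mathcal F_t$, the vectors $\mathbf X_1,\dots,\mathbf X_M$ are independent. The conditional law of $\mathbf X_i$ depends only on $(\Pi^t,G_i)$, and it changes only when terminal $i$ speaks.

Draw an independent uniform index $l^*$ and condition on $\zeta_{l^*}=1$. Define

$$
X=X(l^*),\qquad U_0=(l^*,G,\Pi_0),\qquad U_t=\Pi_t\quad(t\ge1).
$$

Then $X\sim\mu$ is independent of $U_0$. By (P), the law of $U_t$ given $(U^{t-1},X)$ depends on $X$ only through the speaker's block. So $U$ is a one-sample protocol with at most $r$ passes.

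The samples are independent given $(G,\Pi_0)$, and the complete transcripts form a prefix code given $\Pi_0$. Therefore

$$
n\gamma\,I(X;U)\le\sum_lI(X(l);\Pi\mid G,\Pi_0)\le H(\Pi\mid\Pi_0)\le k\ln2 .
$$

Thus $U\in\mathcal U_r(3k/n)$. The construction of $U$ does not involve $h$.

**Step 3: A potential function.** Assume for now that $h_1=\dots=h_M=0$. Define the martingales

$$
a_{il}^t=\mathbb E[\zeta_lh(X(l))\mid\mathcal F_t,\mathbf X_i],\qquad S_i^t=\sum_la_{il}^t,\qquad S^t=\mathbb E\Big[\sum_l\zeta_lh(X(l))\,\Big|\,\mathcal F_t\Big].
$$

They vanish at $t=0$, because a sample with $\zeta_l=1$ has law $\mu$ given $\mathcal F_0$ and $h_i=0$. Put

$$
\Phi_t=\sum_i\mathbb E(S_i^t)^2-(M-1)\,\mathbb E(S^t)^2 .
$$

Since $\mathbb E(S_i^t)^2\ge\mathbb E(S^t)^2$ for all $i$, we have $\Phi_t\ge\mathbb E(S_j^t)^2$.

Suppose that terminal $i_t$ speaks at step $t$, and let $\Delta$ denote the increment at that step. Its message is determined by $(\mathcal F_{t-1},\mathbf X_{i_t})$, so $\Delta S_{i_t}=0$. For $i\ne i_t$, property (P) gives $\mathbb E[S_i^{t-1}\mid\mathcal F_t]=S^{t-1}$, and hence $\mathbb E[\Delta S_i\mid\mathcal F_t]=\Delta S$. Orthogonality of martingale increments now yields

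$$
\Phi_t-\Phi_{t-1}=\sum_{i\ne i_t}\big[\mathbb E(\Delta S_i)^2-\mathbb E(\Delta S)^2\big]=\sum_{i\ne i_t}\mathbb E\operatorname{Var}(\Delta S_i\mid\mathcal F_t). \tag{12}
$$

**Step 4: Removing the cross terms between samples.** Let $\nu_{i'l}^t$ be the law of $X_{i'}(l)$ given $(\Pi^t,G_{i'})$. By (P), $a_{il}^t=(1-\xi_{il})\,b_{il}^t$, where

$$
b_{il}^t=\prod_{i'\ne i}(1-\xi_{i'l})\int h(X_i(l),x_{-i})\prod_{i'\ne i}\nu_{i'l}^t(dx_{i'}).
$$

The variable $b_{il}^t$ is a function of $(\Pi^t,G_{-i},X_i(l))$. This has two consequences. First, the array $(b_{il}^t)_{t,l}$ is independent of $\xi_i$, since the protocol does not use $\xi_i$. Second, $\sum_l\xi_{il}\Delta b_{il}$ is $\mathcal F_t$-measurable, since it involves only the disclosed values of terminal $i$.

Use $(M-1)\sum_l\xi_{il}\Delta b_{il}$ as a predictor of $\Delta S_i$. The variables $1-M\xi_{il}$ are independent, with mean zero and variance $M-1$. Hence

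$$
\begin{aligned}
\mathbb E\operatorname{Var}(\Delta S_i\mid\mathcal F_t)
&\le\mathbb E\Big(\sum_l(1-M\xi_{il})\,\Delta b_{il}\Big)^2\\
&=(M-1)\sum_l\mathbb E(\Delta b_{il})^2=M\sum_l\mathbb E(\Delta a_{il})^2 .
\end{aligned}
$$

Insert this into (12), sum over the steps, and pass to the limit in $L^2$. We obtain

$$
\mathbb E(S_j^\infty)^2\le M\sum_{i,l}\mathbb E(a_{il}^\infty)^2=Mn\gamma\,Q_U(h).
$$

The equality holds because, given $\mathcal F_\infty$, the variable $a_{il}^\infty$ depends on $\mathbf X_i$ only through $X_i(l)$.

On the other hand, the $\zeta_l$ are independent of the samples and the transcript, so

$$
\mathbb E[S_j^\infty\mid\Pi,\mathbf X_j]=\gamma\,\mathbb E\Big[\sum_lh(X(l))\,\Big|\,\Pi,\mathbf X_j\Big].
$$

By Jensen's inequality, $\gamma^2J_1(h)\le\mathbb E(S_j^\infty)^2$. Since $\gamma\ge1/4$,

$$
J_1(h)\le4Mn\,Q_U(h). \tag{13}
$$

**Step 5: General directions.** For $h\in L_0^2$, put $g=\sum_ih_i$. Then (13) applies to $h-g$. Moreover $J_1(g)\le n\|g\|^2$, $Q_U(g)\le M\|g\|^2$, and $\|g\|^2=\sum_i\|h_i\|^2\le Q_U(h)$. The triangle inequality for the seminorms $\sqrt{J_1}$ and $\sqrt{Q_U}$ gives

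$$
\sqrt{J_1(h)}\le(2\sqrt M+2M+1)\sqrt{nQ_U(h)}\le4M\sqrt{nQ_U(h)} .
$$

This proves the theorem. ∎

## Appendix B: Proof of Theorem 7

Since $\ln K\ge2$, we have $\psi(u)\ge\frac12u\ln K$ for $u\ge K$. Let $A'\subseteq\mathcal X_i$ have posterior mass $\pi'=\int_{A'}f_i\,d\mu_i$. By Jensen's inequality,

$$
\pi'>K\mu_i(A')\quad\Longrightarrow\quad\pi'\le\frac2{\ln K}\int_{A'}\psi(f_i)\,d\mu_i. \tag{14}
$$

### Part (a)

Put $\Lambda=\alpha I(X;U)/(\alpha_1\ln K)$. We first show that

$$
\Gamma:=\int_A\mathbb E(\sqrt F-\sqrt{f_1})^2\,d\mu\le(2M+6)\Lambda. \tag{15}
$$

Fix $x$. Write $e_t=f_{1,t}(x_1)$ and $g_t=\prod_{i\ge2}f_{i,t}(x_i)$. By (5), the processes $e_t$, $g_t$ and $e_tg_t$ are uniformly integrable martingales with mean one. Let $\sigma$ be the first time at which $e_t>K$, with $\sigma=\infty$ if there is none. By (7),

$$
u:=\mathbb E(\sqrt{g_\infty}-1)^2\le M\sum_{i\ge2}v_i(x_i).
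$$

Put $\delta_t=\sqrt{g_{t-1}}-\mathbb E[\sqrt{g_t}\mid U^{t-1}]$. Then $\delta_t\ge0$ and $\mathbb E\sum_t\delta_t=u/2$. Only one of $e_t$ and $g_t$ changes at each step, so

$$
\mathbb E[e_t\sqrt{g_t}\mid U^{t-1}]=e_{t-1}\sqrt{g_{t-1}}-e_{t-1}\delta_t .
$$

The process $e_t\sqrt{g_t}\le(e_t+e_tg_t)/2$ is uniformly integrable, and $e_{t-1}\le K$ for $t\le\sigma$. Optional stopping gives

$$
\mathbb E\big[e_\sigma(\sqrt{g_\sigma}-1)^2\big]=2-2\,\mathbb E[e_\sigma\sqrt{g_\sigma}]=2\,\mathbb E\sum_{t\le\sigma}e_{t-1}\delta_t\le Ku .
$$

On the event $\sigma<\infty$,

$$
\mathbb E\big[e_\infty(\sqrt{g_\infty}-1)^2\mid U^\sigma\big]\le e_\sigma g_\sigma+e_\sigma\le2e_\sigma(\sqrt{g_\sigma}-1)^2+3e_\sigma ,
$$

and $e_\sigma\le2\psi(e_\sigma)/\ln K$. Since $\mathbb E\psi(e_\sigma)\le\mathbb E\psi(e_\infty)$ by convexity, we conclude that

$$
\mathbb E\big(\sqrt{F(x)}-\sqrt{f_1(x_1)}\big)^2\le2KM\sum_{i\ge2}v_i(x_i)+\frac6{\ln K}\,\mathbb E\psi(f_1(x_1)).
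$$

Integrate over $A$. Using (6), $\alpha/\alpha_i\le\alpha/(K^2\alpha_1)$ for $i\ge2$, and $K\ge\ln K$, we obtain (15).

By (9), the term $i=1$ of $Q_U(h)$ is at most $4\Gamma$. For $i\ge2$, put $\pi_1=\int_{A_1}f_1\,d\mu_1$ and split the term according to the event $E=\{\pi_1>K\alpha_1\}$.

Outside $E$, we have $\rho_i\le2(\pi_1+\alpha_1)\le4K\alpha_1\le4/K$. By (8), (9) and (6), the contribution of this case is at most

$$
\frac{12M}K\int_Av\,d\mu\le12M\Lambda .
$$

On $E$, Jensen's inequality and $|h|\le1_A$ bound the contribution by

$$
\mathbb E\Big[1_E\int_AF\,d\mu\Big]\le2\Gamma+\frac{2\alpha}{\alpha_1}\,\mathbb E[1_E\pi_1]\le2\Gamma+4\Lambda ,
$$

where the last step uses (14). Summing over $i$ proves (a). ∎

### Part (b)

Put $V_i=\sum_{z_i}\big(\int\varphi_{i,z_i}f_i\,d\mu_i\big)^2$, so that $0\le V_i\le1$. The posterior is a product and $\sum_{z_i}\varphi_{i,z_i}^2\le1$. Reading indices modulo $M$, we get

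$$
\sum_zQ_U(h^z)\le\sum_i\mathbb E\prod_{i'\ne i}V_{i'}\le\sum_i\mathbb EV_{i+1}=\sum_i\mathbb EV_i .
$$

Consider one cell $A'=A_{i,z_i}$, with function $\varphi$ and posterior mass $\pi'$. If $\pi'\le K\mu_i(A')$, then since $\varphi$ has mean zero,

$$
\Big(\int\varphi f_i\,d\mu_i\Big)^2\le2\big(\pi'+\mu_i(A')\big)\int_{A'}(\sqrt{f_i}-1)^2d\mu_i\le\frac4K\int_{A'}\psi(f_i)\,d\mu_i .
$$

Otherwise the left side is at most $\pi'$, which is bounded by (14). Summing over the cells gives $V_i\le\frac4{\ln K}\int\psi(f_i)\,d\mu_i$. Now (6) proves (b). ∎
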